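\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\newcommand{\y}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\lea}{\lessapprox}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Asymptotic fourth moment of Dirichlet $L$-functions along a coset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate, with a power-saving error term, the fourth moment of central
values of Dirichlet $L$-functions over a single coset of the characters
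modulo $d$ in the group of characters modulo $q$. For powers $q$ of an odd
prime, the formula holds on every coset of primitive characters when
$q^{5/6+\kappa}\le d<q$, uniformly in the prime and in the exponent.
Composite odd moduli are treated as well. In the wider range
$d\ge q^{2/3+\kappa}$, where Petrow and Young proved an upper bound, we
obtain a power-saving asymptotic after a fixed smooth average along the
critical line, and the bound $d(\log q)^4$ at the central point.
\end{abstract}
\maketitle

\section{Introduction}
Once a moment of a family of $L$-functions has been evaluated, one may ask
how small a part of the family already exhibits the same average. For the
Riemann zeta function this is a question about short intervals. For
Dirichlet $L$-functions the corresponding objects are cosets in the group
of characters.

For the zeta function, Iwaniec \cite{Iw} showed that
\begin{equation}\label{iwaniec}
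\int_T^{T+\Delta}|\zeta(1/2+it)|^4\,dt\ll T^\varepsilon(\Delta+T\Delta^{-1/2}),
\end{equation}
which has the strength of the Lindel\"of hypothesis for
$T^{2/3}\le\Delta\le T$. The work of Zavorotnyi \cite{Za} and of Ivi\'c and
Motohashi \cite{IM} turns this into an asymptotic formula for
$\Delta\ge T^{2/3+\varepsilon}$.

In the $q$-aspect even the full family was evaluated much later. After work
of Heath-Brown \cite{HB} and Soundararajan \cite{So}, a power saving was
obtained by Young \cite{Y1} for prime moduli (see also \cite{BFKMM}). Wu
\cite[Theorem 1.1]{Wu} then proved, for all $q\not\equiv2\pmod4$, that
\begin{equation}\label{wu}
\frac1{\varphi^*(q)}\sum_{\substack{\chi\Mod q\\ \chi\text{ primitive}}}
|L(1/2,\chi)|^4=\mathcal P_q+O(q^{-11/448+\varepsilon}).
\end{equation}
Here $\varphi^*(q)$ counts the primitive characters, and $\mathcal P_q$ is
the complete main term predicted in \cite{CFKRS}, whose leading part is
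$\frac1{2\pi^2}\prod_{p\mid q}\frac{(1-1/p)^3}{1+1/p}(\log q)^4$. For cosets
of the characters modulo $d$ with $q^2\mid d^3$, Petrow and Young \cite{PY}
bounded the fourth moment by $dq^\varepsilon$, and used this to prove the
Weyl bound for all Dirichlet $L$-functions. Garcia and Young \cite{GY} found
an asymptotic formula for the \emph{second} moment along cosets with
$d>q^{2/5+\varepsilon}$. It contains a secondary term depending on the coset,
which was later explained in \cite{Y2}. Our aim is an asymptotic formula for
the fourth moment.

We borrow the notation of \cite{GY}. For integers with the same prime
divisors, $a\prec b$ (respectively $a\preceq b$) means that
$\nu_p(a)<\nu_p(b)$ (respectively $\nu_p(a)\le\nu_p(b)$) at each of these
primes. Throughout, $q$ is odd, $\psi$ is primitive modulo $q$, and
$d\prec q$. Then $\chi\psi$ is primitive for every $\chi$ modulo $d$.

\begin{theorem}\label{main1}
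For each $\kappa>0$ there is $\delta>0$ with the following property. If
$q^5\prec d^6$ and $d\ge q^{5/6+\kappa}$, then
\[
\frac1{\varphi(d)}\sum_{\chi\Mod d}|L(1/2,\chi\psi)|^4
=\mathcal P_q+O_\kappa(q^{-\delta}).
\]
\end{theorem}

Remarks. For $q=p^n$ the hypotheses say only that $q^{5/6+\kappa}\le d<q$.
Thus we may fix $p$ and let $n$ grow, or take $q=p^7$, $d=p^6$ and let $p$
grow. There is no average over the cosets or along the critical line.

The analogy with \eqref{iwaniec} suggests the exponent $2/3$. We do not reach
it for the asymptotic formula at the central point, but the next two results
hold in that range. Put
\[
\CM(\psi,t)=\frac2{\varphi(d)}\sum_{\substack{\chi\Mod d\\ \chi\text{ even}}}
|L(1/2+it,\chi\psi)|^4,
\]
and let $\CM^*(t)$ be the mean of $|L(1/2+it,\chi)|^4$ over all primitive
$\chi$ modulo $q$ with the parity of $\psi$.

\begin{theorem}\label{main2}
Suppose $q^2\preceq d^3$. Let $h$ be holomorphic in $|\Im t|\le1/2$, with
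$|h(t)|\le e^{-4|t|}$ there. Then
\[
\int_{\mathbb R}h(t)\CM(\psi,t)\,dt=\int_{\mathbb R}h(t)\CM^*(t)\,dt
+O\big(q^\varepsilon(q^2/d^3)^{25/64}\big).
\]
\end{theorem}

\begin{theorem}\label{main3}
If $q^2\preceq d^3$ and $d\ge q^{2/3+\kappa}$, then
\[
\sum_{\chi\Mod d}|L(1/2,\chi\psi)|^4\ll_\kappa\varphi(d)(\log q)^4.
\]
\end{theorem}

Remarks. For prime powers, Theorem \ref{main3} gives the expected order of
magnitude.

We briefly describe the proofs. Let $Q=q/d$. Orthogonality leads to sums of
$\overline\psi(m_1m_2)\psi(n_3n_4)$ over $m_1m_2\equiv n_3n_4\pmod d$. We
never extract a main term from these sums. We show instead that they hardly
depend on $\psi$, and then quote \eqref{wu}.

Write $T^2\ge1$ for the size of $m_1m_2/n_3n_4$. When $T^2$ is at most about
$Q^3$, we express the sum as a matrix coefficient of a Hecke operator between
two Poincar\'e series. This way of treating determinant equations comes from
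Bruggeman and Motohashi \cite{BM} and Grimmelt and Merikoski \cite{GM}. The
expansion into characters modulo $Q$, with a large sieve over all of them at
once, follows \cite{PY}. This part suffices for Theorems \ref{main2} and
\ref{main3}.

Larger values of $T$ have no counterpart for the zeta function. For them
Cauchy's inequality just fails, and we need two further arguments. We split
the four variables into two pairs, each of which defines a function modulo
$q$. If both pairs are lopsided, the two functions are almost invariant under
opposite unipotent subgroups of $SL_2(\Z/q\Z)$. We show that they are almost
orthogonal by the iteration behind Shimizu's lemma \cite{Sh}. (For other uses
of this group action on bilinear forms with Kloosterman sums, see
\cite{Sk,Pa}.) Otherwise one of the functions has sparse support. We then show
that the other cannot concentrate there, using an $L^4$ inequality which is a
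finite analog of the first spacing estimate of Iwaniec and Mozzochi
\cite{IwM}.

\section{Preliminaries}
From now on $q$ is large, $Q=q/d$, and $Q^3\mid q$. The numbers $q,d,Q$ have
the same prime divisors. We write $e_r(x)=e^{2\pi ix/r}$ and $e=e_1$. There is
a unit $a_\psi$ modulo $Q$ with
\begin{equation}\label{post}
\psi(1+dx)=e_Q(a_\psi x).
\end{equation}
All parameters are bounded by fixed powers of $q$, and $A\lea B$ means
$A\ll_\varepsilon q^\varepsilon B$. Errors smaller than an arbitrarily large
negative power of $q$ are called negligible and are often omitted. We write
$n_p$ and $\eta_p$ for the $p$-parts of an integer and of a character,
$\PP(r)=\PP^1(\Z/r\Z)$, $[t,t']=t_1t_2'-t_2t_1'$, and $u(b)=\mat1b01$. The
symbol $\E$ denotes an average.

\subsection{Counting Lemmas}
\begin{lemma}\label{count}
\begin{enumerate}
\item The congruence $m_1m_2\equiv n_1n_2\pmod d$ has
$\lea B_1B_2(1+A_1A_2/d)$ solutions with $0<|m_i|\le A_i$ and
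$0<|n_i|\le B_i$.
\item For $h\ne0$ there are $\lea V^2$ pairs $t,t'\in\Z^2$ with
$|t|,|t'|\le V$ and $[t,t']=h$.
\item A point of $\PP(Q)$ has $O(1+V^2/Q)$ primitive lifts $t\in\Z^2$ with
$|t|\le V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor bound gives (1) and (2). The lifts in (3) lie in a lattice of
covolume $Q$. If two of them are independent, this lattice has $O(V^2/Q)$
points in the disc. If not, there are at most two lifts.
\end{proof}

\begin{lemma}\label{weil}
Let $\Phi\ge0$ be a function on $(\Z/Q\Z)^2$, let $1\le n\le B\le A$, and
suppose $(n,q)=1$. Then
\[
\sum_{\substack{|x|\le A,\ |y|\le B\\ xy\equiv d\Mod n}}\Phi(x,y)\lea
\frac{AB}n\Big(\E\Phi+\Big(\frac QB+\frac{Q^2}A\Big)^{1/2}(\E\Phi^2)^{1/2}\Big).
\]
\end{lemma}
\begin{proof}
Take a Schwartz function $f\ge1_{[-1,1]}$ with $\widehat f$ supported in
$(-\frac12,\frac12)$, and put $\widehat\Phi(h,k)=\E\,\Phi(x,y)e_Q(hx+ky)$.
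Poisson summation modulo $Qn$ bounds the sum by
\[
\frac{AB}{n^2}\sum_{h,k}\widehat f\Big(\frac{hA}{Qn}\Big)
\widehat f\Big(\frac{kB}{Qn}\Big)\widehat\Phi(\bar nh,\bar nk)\,
S(\bar Qh,d\bar Qk;n).
\]
The term $h=k=0$ gives the first part of the bound. The pairs $(h,k)$ that
occur are distinct modulo $Q$. By Weil's bound, the squares of the Kloosterman
sums with $(h,k)\ne(0,0)$ add up to
$\lea n\sum\gcd(h,k,n)\lea n\frac{Qn}B(1+\frac{Qn}A)$. Now apply Cauchy's
inequality and Parseval's identity.
\end{proof}

\subsection{Binary Quadratic Forms \& an $L^4$ Inequality}
\begin{lemma}\label{bessel}
Let $r$ be odd, and let $\mathcal O$ be the set of primitive binary quadratic
forms modulo $r$ with discriminant $\Delta$. For any
$G:\mathcal O\to\mathbb C$,
\[
\sum_\eta\sum_{v\in\PP(r)}\Big|\sum_{F\in\mathcal O}G(F)\eta(F(v))\Big|^2
\le8^{\omega(r)}r^2\sum_{F\in\mathcal O}|G(F)|^2 .
\]
Here $\eta$ runs over the primitive characters modulo $r$ such that $\eta_p$
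is not quadratic for any $p\mid(r,\Delta)$.
\end{lemma}
\begin{proof}
Operator norms multiply under tensor products, so we may take $r=p^j$. Then
$|\mathcal O|\le2r^2$ by Hensel's lemma. Let $V_\eta$ be the space of
functions on primitive column vectors with $\phi(tv)=\eta^2(t)\phi(v)$. The
group $GL_2(\Z/r\Z)$ acts unitarily on it by
$\phi\mapsto\eta(\det\sigma)\phi(\sigma^{-1}v)$, and this representation is
induced from a character of the upper triangular group.

If $p\mid y$ and $y\not\equiv0\pmod r$, there is $b$ with $by^2\equiv0$ and
$\eta^2(1+by)\ne1$. So a function fixed by every $u(b)$ vanishes at
$(1,y)^T$. These functions therefore form a plane, on which
$\mathrm{diag}(t_1,t_2)$ has eigenvalues $\eta^{\pm1}(t_1/t_2)$. By Frobenius
reciprocity, $V_\eta$ and $V_{\eta'}$ are disjoint unless
$\eta'=\eta^{\pm1}$, and $V_\eta$ is irreducible unless $\eta$ is quadratic.
In the quadratic case $r=p$, and the functions of mean zero form an
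irreducible subspace. It contains every $\eta\circ F$, because $p\nmid\Delta$.

The map $T_\eta:G\mapsto\sum G(F)\,\eta\circ F$ is equivariant for the action
$F\mapsto(\det\sigma)F\circ\sigma^{-1}$ on $\mathcal O$. By Schur's lemma,
$T_\eta T_\eta^*$ is a scalar on a space of dimension at least $|\PP(r)|-1$.
Its trace is at most $|\mathcal O||\PP(r)|$, so $\|T_\eta\|^2\le4r^2$.
Finally, $T_\eta^*$ and $T_{\eta'}^*$ have orthogonal images unless
$\eta'=\eta^{\pm1}$.
\end{proof}

Let $\Xi$ be the set of bilinear forms
$\xi(t,t')=\lambda(t\cdot s)(t'\cdot s)$ modulo $Q$, with $\lambda$ a unit and
$s$ a primitive vector. Then $|\Xi|=\varphi(Q)|\PP(Q)|\le Q^2$. For
$t,t'\in\PP(Q)$ put
\[
K_\xi(t,t')=e_Q\big([t,t']\,\xi(t,t')^{-1}\big)
\]
if $\xi(t,t')$ is a unit, and $K_\xi(t,t')=0$ otherwise. We use the same
definition for $t,t'\in\Z^2$.

\begin{lemma}\label{L4}
Let $|c(t)|\le1$ be supported on $t\in\Z^2$ with $|t|\le V$, and let
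$\Psi(\xi)=\sum_{t,t'}c(t)\overline{c(t')}K_\xi(t,t')$. Then $\Psi\ge0$ and
\[
\E_{\xi\in\Xi}\Psi(\xi)^2\lea V^4(1+V^2/Q)^2.
\]
\end{lemma}
\begin{proof}
On the points of $\PP(Q)$ where $t\cdot s$ is a unit there is an affine
coordinate $z$ with
\begin{equation}\label{rankone}
K_\xi(t,t')=e_Q\big(\lambda^{-1}(z(t)-z(t'))\big).
\end{equation}
So $\Psi$ is the squared modulus of a linear form in $c$. Splitting according
to $\gcd(t_1,t_2)$ and using the triangle inequality in $L^4$, we may suppose
that $c$ is supported on primitive vectors. Let $f$ be the push-forward of $c$
to $\PP(Q)$. By Lemma \ref{count}(2),(3) it is enough to prove, for arbitrary
$f$, that
\begin{equation}\label{strich}
\E_\xi\Big|\sum_{t,t'}f(t)\overline{f(t')}K_\xi(t,t')\Big|^2\lea
\Big(\sum_t|f(t)|^2\Big)^2+\sum_{t\ne t'}\gcd([t,t'],Q)\,|f(t)f(t')|^2 .
\end{equation}

First let $Q=p^j$. Write $K_\xi=K'_\xi+K''_\xi$, where $K''_\xi$ is the mean
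of $K_{\mu^2\xi}$ over the units $\mu$. By \eqref{rankone} and Parseval's
identity, the matrix $K''_\xi$ has norm at most $2Q/\varphi(Q)\le3$. We claim
that for every function $G$ of pairs,
\begin{equation}\label{local}
\E_\xi\Big|\sum_{t,t'}G(t,t')K'_\xi(t,t')\Big|^2\ll
\sum_{t\ne t'}\gcd([t,t'],Q)\,|G(t,t')|^2,
\end{equation}
with an absolute constant. Note that $K'_\xi(t,t)=0$. Consider the pairs with
$\gcd([t,t'],Q)=\ell<Q$. Put $r=Q/\ell$, write $[t,t']=\ell h$, and let
$F_{t,t'}(s)=h^{-1}(t\cdot s)(t'\cdot s)$. This is a primitive form modulo $r$
of discriminant $\ell^2$, and
\[
K'_\xi(t,t')=\frac1{\varphi(r)}
\sum_{\substack{\eta\Mod r\text{ primitive}\\ \eta^2\ne1}}
\tau(\eta)\,\eta\big(\lambda F_{t,t'}(s)\big),
\]
where $\tau(\eta)$ is the Gauss sum. The average over $\lambda$ makes distinct
$\eta$, and hence distinct $\ell$, orthogonal. By Lemma \ref{bessel}, a given
$\ell$ contributes $\ll\sum_F|\sum_{F_{t,t'}=F}G(t,t')|^2$. The group
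$GL_2(\Z/Q\Z)$ is transitive on our pairs, so the nonempty fibers of
$(t,t')\mapsto F_{t,t'}$ have equal size. There are at most $2Qr$ pairs, and
$t=(1,z)$, $t'=(1,z+\ell h)$ already give $r\varphi(r)$ forms. The fibers thus
have size $O(\ell)$, and \eqref{local} follows from Cauchy's inequality.

For general $Q$, the kernel $K_\xi$ is a sum of $2^{\omega(Q)}$ tensor
products. They are indexed by coprime factorizations $Q=Q'Q''$, with $K'$ used
at the primes of $Q'$ and $K''$ at the others. Fix $\xi$ modulo $Q''$ and sum
over the coordinates in $\PP(Q'')$. This leaves a function on $\PP(Q')^2$ with
$|G(t,t')|\le3^{\omega(Q)}\|f(t,\cdot)\|_2\|f(t',\cdot)\|_2$. If $Q'=1$, we
get the first term in \eqref{strich}. If $Q'>1$, the tensor product of the
bounds \eqref{local} gives the second.
\end{proof}

\subsection{Poincar\'e Series}
Let $\mathsf G=SL_2(\mathbb R)$, with Haar measure
$dg_{11}dg_{12}dg_{21}/|g_{11}|$, and let $\Gamma=SL_2(\Z)$. A function on
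$\mathsf G$ is extended to matrices of positive determinant by making it
invariant under positive scalars. Let $R$ be an odd integer and $\eta$ a
character modulo $R$. Let $\mathcal H_\eta$ consist of the functions with
$F(\gamma g)=\overline\eta^2(\gamma_{22})F(g)$ for $\gamma\in\Gamma_0(R)$ that
are square integrable on $\Gamma_0(R)\backslash\mathsf G$. If $\eta^2$ is
principal, we also require mean zero. For $E\mid R^\infty$ we have the
operator
\[
U_EF(g)=\sum_{j\Mod E}F\big(\mat1j0Eg\big)
\]
on $\mathcal H_\eta$, which is completely multiplicative in $E$.

\begin{lemma}\label{hecke}
Let $p\mid R$ and $\theta=7/64$. If $\eta_p^2$ has conductor $R_p$, then
$\|U_p^k\|=p^{k/2}$. If $R_p=p$ and $\eta_p^2$ is principal, then
$\|U_p^k\|\le(k+1)p^{1+(k-1)(1/2+\theta)}$.
\end{lemma}
\begin{proof}
We use the spectral decomposition and the theory of newforms \cite{Ca}. In the
first case every constituent, cuspidal or Eisenstein, is new at $p$, and $U_p$
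acts on it by a scalar of modulus $\sqrt p$. In the second case $U_p$ acts
through orthogonal blocks of size at most two. Their eigenvalues have modulus
at most $p^{1/2+\theta}$ by \cite{KS}, and trivially $\|U_p\|\le p$. Putting
each block in triangular form by a unitary change of basis gives the bound.
\end{proof}

Let $XY\le1$. Call a smooth function $k$ on $\mathsf G$
\emph{$(X,Y)$-admissible} if $\|k\|_1\ll1$, if
\[
\max(|g_{11}-1|,\,|g_{22}-1|,\,|g_{12}|/X,\,|g_{21}|/Y)\le1/10
\]
on its support, and if $k$, $X\partial_xk(u(x)g)$ and
$Y\partial_xk(u(x)^Tg)$ are all $\lea1/XY$. Given $|x_l|\le1$, put
\[
P_\eta(g)=\sum_{l\le L}x_l\,\eta(l)
\sum_{\substack{\sigma\in M_2(\Z)\\ \det\sigma=l}}
\overline\eta(\sigma_{11}\sigma_{21})\,k(\sigma g).
\]
For nonprincipal $\eta$ this lies in $\mathcal H_\eta$. Indeed, when $\eta^2$
is principal its mean unfolds to a multiple of $\sum_x\overline\eta(x)=0$.

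\begin{lemma}\label{sieve}
Let $R=rs$ with $(r,s)=1$, and fix a character $\eta_s$ modulo $s$, which is
nonprincipal if $r=1$. If $k$ is $(X,Y)$-admissible, then
\[
\sum_{\eta_r\Mod r\text{ primitive}}\|P_{\eta_r\eta_s}\|^2\lea
\frac{sL^2}{XY}\,(r^2+L^2XY).
\]
\end{lemma}
\begin{proof}
Suppose $Y\le X$. In the other case, use $u(b)^T$ in place of $u(b)$ below.
Let $F_\sigma(v)=(\sigma v)_1(\sigma v)_2/\det\sigma$, a form of discriminant
$1$. With $\sigma$ running over the matrices whose determinant is at most $L$
and coprime to $R$, we have
\[
\|P_\eta\|^2=\int_{\Gamma\backslash\mathsf G}\sum_{v\in\PP(R)}
\Big|\sum_\sigma x_{\det\sigma}\,\overline\eta(F_\sigma(v))\,k(\sigma g)\Big|^2dg.
\]
Fix $g$, fix $v$ modulo $s$, and apply Lemma \ref{bessel} modulo $r$. If
$r>1$, then $\sum_{b\Mod r}\overline{\eta_r}(F_{u(b)\sigma}(v))=0$. In that
case we first subtract from the point mass at $F_\sigma$ the mean of the point
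masses at the $F_{u(b)\sigma}$. Now $F_\sigma\equiv F_{\sigma'}$ exactly when
$\sigma\sigma'^{-1}$ is diagonal modulo $r$. So after opening the square, the
pair $\sigma,\sigma'$ receives the weight $\rho(\sigma\sigma'^{-1})$, where
$\rho=\rho_r\rho_s$ and
\[
\rho_r(\gamma)=1_{r\mid\gamma_{21}}\Big(1_{r\mid\gamma_{12}}-\frac1r\Big),
\qquad
\rho_s(\gamma)=\sum_{v\in\PP(s)}\overline{\eta_s}(F_\gamma(v))\,\eta_s(v_1v_2).
\]
For $r=1$ we set $\rho_r=1$. Unfold the integral, put
$K(\gamma)=\int k(\gamma g)\overline{k(g)}\,dg$, and use the multiplication
rule for Hecke operators. The sum in the lemma is then
\begin{equation}\label{unfolded}
\lea r^2\sum_{m\le L}m\sum_{\substack{n\le(L/m)^2\\ (n,R)=1}}
\Big|\sum_{\det\gamma=n}\rho(\gamma)K(\gamma)\Big|.
\end{equation}
Let $L'=L/m$. The diagonal entries of $\gamma$ are $\ll L'$, while
$\gamma_{12}\ll XL'$ and $\gamma_{21}\ll YL'$. Also $K\lea1/XY$ and
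$|\rho_s|\le s$. Since $Y\le X$, the terms with $\gamma_{21}\ne0$ contribute
to the sum over $n$ at most
\[
\lea\frac{sL'^2}{XY}\cdot\frac{YL'}r\Big(1+\frac{XL'}r\Big)
\ll\frac{sL'^2}{XY}\Big(1+\frac{L^2XY}{r^2}\Big).
\]

Now let $\gamma_{21}=0$, fix the diagonal entries, and sum over
$b=\gamma_{12}$. The function $\rho$ is invariant under conjugation by
diagonal matrices modulo $R$, so it depends only on $(b,R)$. It is therefore a
combination of the indicators $1_{\ell\mid b}$, $\ell\mid R$, with
coefficients $\lea s$. It has mean zero, because of $\rho_r$ if $r>1$ and
because of $\rho_s$ if $r=1$. Hence its partial sums are $\lea s$. The total
variation of $K$ in $b$ is $\lea1/XY$. By partial summation these terms
contribute $\lea sL'^2/XY$. Summing over $m$ in \eqref{unfolded} finishes the
proof.
\end{proof}

\section{Proof of Theorem \ref{main1}}
\subsection{Setup}
Let $\psi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$, and let
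$w(x)=x^{\mathfrak a}e^{-\pi x^2}$. From now on $\E_\chi$ is the mean over the
products $\chi$ of $\psi$ with the even characters modulo $d$. Put
\[
\vartheta(y)=\frac{y^{1/2}}{q^{1/4}}\sum_{n\ge1}\chi(n)\,w\Big(\frac{ny}{\sqrt q}\Big),
\qquad\epsilon_\chi=\frac{\tau(\chi)}{i^{\mathfrak a}\sqrt q},
\qquad Z(y)=\epsilon_\chi^{-1/2}\vartheta(y).
\]
The functional equation reads $Z(1/y)=\overline{Z(y)}$. So
$\int_0^\infty Z(y)y^{it}\,dy/y$ is real. Its modulus is
$|\gamma_\infty(it)L(1/2+it,\chi)|$, where
$\gamma_\infty(s)=\frac12\pi^{-s'}\Gamma(s')$ with
$s'=\frac14+\frac{\mathfrak a+s}2$. For $\y=(y_1,\dots,y_4)$ let
\[
C_\psi(\y)=\E_\chi Z(y_1)Z(y_2)Z(y_3)Z(y_4),\qquad T=(y_1y_2y_3y_4)^{1/2}.
\]
Then
\begin{equation}\label{mellin}
\gamma_\infty(it)^2\gamma_\infty(-it)^2\,\CM(\psi,t)
=\int C_\psi(\y)\,T^{2it}\prod_i\frac{dy_i}{y_i}.
\end{equation}
Up to a negligible error we may restrict to $q^{-1}\le y_i\le q$, and we do so
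throughout. The function $C_\psi$ is symmetric, and inverting all the $y_i$
conjugates it. In estimating it we may therefore assume
\begin{equation}\label{sorted}
y_1\le y_2\le y_3\le y_4,\qquad T\ge1.
\end{equation}
Put $M_i=y_i\sqrt q$, $N_i=\sqrt q/y_i$, $M=M_1M_2$ and $N=N_3N_4$. Then
$M/N=T^2$ and $MN\le q^2$. Applying the functional equation to the first two
factors gives
\begin{equation}\label{primal}
C_\psi(\y)=\frac1{8\sqrt{MN}}\sum_{m_1m_2\equiv n_3n_4\Mod d}
\overline\psi(m_1m_2)\psi(n_3n_4)\prod_{i\le2}w\Big(\frac{m_i}{M_i}\Big)
\prod_{j\ge3}w\Big(\frac{n_j}{N_j}\Big),
\end{equation}
where the variables take both signs. In particular, Lemma \ref{count}(1)
yields
\begin{equation}\label{trivial}
C_\psi(\y)\lea\frac1T+\frac{\sqrt{MN}}d
=\frac1T+Q\Big(\frac{y_1y_2}{y_3y_4}\Big)^{1/2}.
\end{equation}

\subsection{Balanced Terms via Hecke Operators}
Define
\[
\CE=\prod_{p\mid q}\max\big((Q_p^3/q_p)^{1/2},\,(p^3/q_p)^{25/64}\big)
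\le(Q^3/q)^{25/64}.
\]

\begin{proposition}\label{A}
If $\psi'$ is primitive modulo $q$ with the parity of $\psi$, then
$C_\psi(\y)-C_{\psi'}(\y)\lea T\CE$.
\end{proposition}
\begin{proof}
\emph{Step 1: the terms depending on $\psi$.} View \eqref{primal} as a sum
over $\gamma=\mat{m_1}{n_3}{n_4}{m_2}$. The terms with $\det\gamma=0$ are the
same for $\psi$ and $\psi'$. For the others write $\det\gamma=Dl$ with
$d\mid D\mid q^\infty$ and $(l,q)=1$. There are $\lea1$ relevant values of
$D$. Write $D/q=D'/c$ in lowest terms, so that $c\mid Q$. By \eqref{post},
\[
\overline\psi(m_1m_2)\psi(n_3n_4)=\frac1{\varphi(c)}\sum_{\eta\Mod c}
\tau(\overline\eta)\,\eta(-a_\psi D'l)\,\overline\eta(n_3n_4)
\]
when the entries are coprime to $q$. The principal character again contributes
the same for $\psi$ and $\psi'$.

Consider the $\eta$ of conductor $r>1$. Their Gauss sums vanish unless $c/r$
is squarefree and coprime to $r$, and then have modulus $\sqrt r$. Let $s$ be
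the product of the primes dividing $q$ but not $r$. Put $R=rs$, so that
$R\mid Q\mid D$. We regard $\eta$ as a character modulo $R$, which encodes the
coprimality conditions. Let $r_0$ be the part of $r$ at the primes where
$\eta_p$ is not quadratic. We fix $r$ and $r_0$, leaving at most $r_0$
characters.

After smooth dyadic partitions, we must estimate
\[
S_\eta=\sum_l\eta(l)\sum_{\det\gamma=Dl}
\overline\eta(\gamma_{12}\gamma_{21})\,W(\gamma),
\]
where $|\gamma_{ij}|\asymp A_{ij}$ and $|l|\asymp L$ on the support of $W$. Put
$M'=A_{11}A_{22}$ and $N'=A_{12}A_{21}$. Since
$\gamma_{11}\gamma_{22}\equiv\gamma_{12}\gamma_{21}\pmod R$, the shape of
$S_\eta$ is preserved if we swap the columns or negate one of them. So we may
assume $l>0$ and $M'\ge N'$. Then $M'\lea M$, $DL\ll M'$ and $M'N'\lea q^2$.

\emph{Step 2: smoothing.} Mellin inversion in $\det\gamma$ reduces us to
$W(\gamma)=l^{it}f(\gamma)$. Here $f$ is a function on $\mathsf G$, restricted
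from a function supported on $|g_{ij}|\asymp A_{ij}/\sqrt{DL}$ whose
derivatives under the operators $g_{ij}\partial/\partial g_{ij}$ are bounded.
In particular $\|f\|_1\ll N'/DL$. Put
\[
(X_1,Y_1)=\Big(\frac{A_{12}}{A_{22}},\frac{A_{21}}{A_{11}}\Big),\qquad
(X_2,Y_2)=\Big(\frac{A_{21}}{A_{22}},\frac{A_{12}}{A_{11}}\Big),
\]
so that $X_iY_i=N'/M'\le1$. Let $k_i^\circ$ be a smooth probability density
adapted to the box
$\max(|g_{11}-1|,|g_{12}|/X_i,|g_{21}|/Y_i)\le q^{-\varepsilon}$. With
$\delta_I$ the point mass at the identity, the function
$k_i=\delta_I-(\delta_I-k_i^\circ)^{*n}$ is $(X_i,Y_i)$-admissible for each
fixed $n$.

For $h_i$ in these boxes, the map $g\mapsto h_1^{-1}gh_2^{-T}$ changes each
entry of $g\in\operatorname{supp}f$ by a relative amount
$O(q^{-\varepsilon})$. So $n$-fold differences of $f$ along such maps are
$O(q^{-n\varepsilon})$. Taking $n$ large, we may replace $f(g)$ with
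negligible error by
\[
\iint k_1(h_1)k_2(h_2)f(h_1^{-1}gh_2^{-T})\,dh_1dh_2 .
\]

\emph{Step 3: folding.} Let $E=D/R$ and $B=\mathrm{diag}(1,R)$. Fix
representatives $\sigma_2$ for $\Gamma/\Gamma_0(R)$. Each $\gamma$ in $S_\eta$
has a unique factorization
\[
\gamma=\sigma_1\mat1j0EB\sigma_2^T,\qquad
\sigma_1\in M_2(\Z),\quad\det\sigma_1=l,\quad0\le j<E.
\]
Indeed, the kernel of $\gamma$ modulo $R$ is a point of $\PP(R)$, so exactly
one $\sigma_2$ makes $\gamma\sigma_2^{-T}B^{-1}$ integral. This matrix has
determinant $El$, and its first column is primitive modulo $E$. Its second
column is thus $j$ times the first modulo $E$, for a unique $j$. For every
product of the displayed form we have
$\gamma\equiv\sigma_1\mat1000\sigma_2^T\pmod R$. Hence
$\overline\eta(\gamma_{12}\gamma_{21})=\phi(\sigma_1)\phi(\sigma_2)$, where
$\phi(\sigma)=\overline\eta(\sigma_{11}\sigma_{21})$.

Let $P_{1,\eta}$ be the Poincar\'e series formed with $k_1$ and $x_l=l^{it}$
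for $l\asymp L$. Let $P_{2,\eta}$ be the one formed with $k_2$ and the single
determinant $1$. Substitute $h_2=\sigma_2g$ and
$h_1=\sigma_1\mat1j0EBg^{-T}h^{-1}$, up to a scalar. This gives
\[
S_\eta=\int_{\mathsf G}f(h)\sum_{\sigma_2}\phi(\sigma_2)
\int_{\mathsf G}k_2(\sigma_2g)\,(U_EP_{1,\eta})(Bg^{-T}h^{-1})\,dg\,dh .
\]
The map $\gamma_0\mapsto B\gamma_0^{-T}B^{-1}$ preserves $\Gamma_0(R)$ and
swaps the diagonal entries. So the sum over $\sigma_2$ and the integral over
$g$ fold to
\[
\int_{\Gamma_0(R)\backslash\mathsf G}P_{2,\eta}(g)\,
(U_EP_{1,\eta})(Bg^{-T}h^{-1})\,dg,
\]
and $g\mapsto Bg^{-T}h^{-1}$ preserves the measure on this quotient. We
conclude that
$|S_\eta|\le\|f\|_1\|U_E\|\,\|P_{1,\eta}\|\,\|P_{2,\eta}\|$.

\emph{Step 4: summing over $\eta$.} We have
$L^2N'/M'\ll M'N'/D^2\lea c^2$. Lemma \ref{sieve} therefore gives
$\sum_\eta\|P_{1,\eta}\|^2\lea sc^2L^2M'/N'$. The same lemma, with $(1,R)$ in
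place of $(r,s)$, gives $\|P_{2,\eta}\|^2\lea RM'/N'$ for each $\eta$. By
Cauchy's inequality,
\[
\frac{\sqrt r}{\varphi(c)}\sum_\eta|S_\eta|\lea
M\cdot\frac{R\sqrt{r_0}}D\max_\eta\|U_E\|.
\]
We bound the factor after $M$ prime by prime, using Lemma \ref{hecke} and
$D_p\ge q_p/c_p$. If $p\mid r_0$, then $\eta_p^2$ is primitive since $p$ is
odd, and we get $r_pD_p^{-1/2}\le(Q_p^3/q_p)^{1/2}$. If $p\nmid r_0$, then
$R_p=p$ and $c_p\le p$, and we get
$\nu_p(D)(p^2/D_p)^{1/2-\theta}\le\nu_p(D)(p^3/q_p)^{25/64}$. The product is
$\lea\CE$. Dividing by $\sqrt{MN}$ completes the proof.
\end{proof}

For $y\ge1$, orthogonality shows that $|Z(y)|^4$ has mean $\lea1$ over all
primitive characters of a given parity. We apply Proposition \ref{A} with
$\y=(1/y,1/y,y,y)$ and average over $\psi'$. This recovers the bound of
\cite{PY} in the form
\begin{equation}\label{L2}
\E_\chi|Z(y)|^4\lea1\qquad(q^{-1}\le y\le q).
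\end{equation}

\subsection{Unbalanced Terms via Iterated Conjugation}
Put $\alpha=y_1y_4$ and $\beta=y_2y_3$, so that $\alpha\beta=T^2$. Let
$\mathcal V$ be the space of functions on $(\Z/q\Z)^*$ with
$f(tx)=\psi(t)f(x)$ for $t\equiv1\pmod d$, with inner product
$\langle f,g\rangle=\frac1{2Q}\sum_xf(x)\overline{g(x)}$. It is preserved by
$f\mapsto f^\flat$, where $f^\flat(x)=\overline{f(x^{-1})}$, and it contains
\[
v_{ij}(x)=\E_\chi Z(y_i)Z(y_j)\chi(x).
\]
By orthogonality and \eqref{L2},
\begin{equation}\label{pairing}
C_\psi(\y)=\langle v_{23},v_{14}^\flat\rangle,\qquad\|v_{ij}\|\lea1.
\end{equation}

\begin{proposition}\label{B}
Let $0<\kappa\le1/6$. If $Q\le q^{1/6}$ and
$\min(\alpha,\beta)\ge Qq^\kappa$, then $C_\psi(\y)\ll q^{-\delta}$ for some
$\delta=\delta(\kappa)>0$.
\end{proposition}
\begin{proof}
The two pairs play the same role here, so assume $\beta\le\alpha$. Put
$v=v_{23}$ and $K=q/\beta$. Suppose that $|C_\psi(\y)|\ge q^{-\delta}$, with
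$\delta$ small in terms of $\kappa$. We write $A\gtrsim B$ for
$A\ge q^{-O_\kappa(\delta)}B$, and we call a nonzero integer \emph{small} if
its modulus is at most $q^{O_\kappa(\delta)}$.

\emph{Step 1: Fourier expansion.} For $(k,q)=1$ let
\[
\be_k(x)=Q\sqrt{2/q}\;1_{kx\equiv a_\psi\Mod Q}\;e_q(kx).
\]
These are unit vectors in $\mathcal V$, and they are orthogonal for $k$
distinct modulo $d$. Write
$Z(y_2)Z(y_3)=\overline{\epsilon_\chi}\vartheta(y_2)\vartheta(y_3)$, open the
Gauss sum, and use \eqref{post}. Up to a negligible error,
\begin{equation}\label{kirillov}
v=\sum_{|k|\le q^\varepsilon K}b_k\be_k,\qquad|b_k|^2\lea1/K .
\end{equation}
The same holds for $v_{14}$, with $q/\alpha$ in place of $K$.

Now $\langle\be_k,\be_{k'}^\flat\rangle$ vanishes unless
$kk'\equiv a_\psi^2\pmod Q$. In that case it equals
$\frac Qq\sum_xe_q(kx+k'/x)$, with $x$ in the class $kx\equiv a_\psi\pmod Q$.
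The squared modulus of this sum is
\[
\sum_{t\equiv1\Mod Q}\sum_xe_q\big((t-1)(kx-k'/(tx))\big)=q,
\]
because $x\mapsto kx-k'/(tx)$ maps the class bijectively onto $Q\Z/q\Z$. It
follows that $C_\psi(\y)\lea(Q+K)q^{-1/2}$. Hence $K\gtrsim q^{1/2}$.

\emph{Step 2: the iteration.} The principal congruence subgroup $\Gamma(Q)$
permutes the units modulo $q$ by M\"obius transformations. These commute with
multiplication by $t\equiv1\pmod d$. So $\pi(\gamma)f=f\circ\gamma^{-1}$ is a
unitary representation on $\mathcal V$. For $Q\mid b$ we have
$\pi(u(b))\be_k=e_q(-kb)\be_k$. If also $|b|\le Qq^{\kappa/2}$, then
\eqref{kirillov} gives
\begin{equation}\label{inv}
\|\pi(u(b))v-v\|\le q^{-\kappa/3},\qquad
\|\pi(u(b)^T)v_{14}^\flat-v_{14}^\flat\|\le q^{-\kappa/3}.
\end{equation}

Suppose that $U$ is unitary, $\|f\|\lea1$, $|\langle v,f\rangle|\gtrsim1$,
and $\|U^hf-f\|\le q^{-\kappa/3}$ for $1\le h\le H$. Pairing with $f$ shows
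that
\begin{equation}\label{avg}
\big\|\E_{1\le h\le H}U^hv\big\|\gtrsim1 .
\end{equation}
If we take a suitable $H=q^{O(\delta)}$ and expand the square, we find a small
$h$ with $|\langle v,U^hv\rangle|\gtrsim1$.

Choose $J\ge2$ such that $\lambda=2^{-J}$ satisfies $J\lambda\le\kappa/20$.
Let $Q_1=Q\prod_{p\mid q}p^{\lfloor\lambda\nu_p(q)\rfloor}$. Then
$Q_1\le Qq^\lambda$ and $q\mid Q_1^{2^J}$. Apply the observation above with
$f=v_{14}^\flat$ and $U=\pi(u(Q_1)^T)$. We obtain $\gamma_0=u(Q_1h_0)^T$ with
$h_0$ small and $|\langle v,\pi(\gamma_0)v\rangle|\gtrsim1$. Given $\gamma_j$
with the latter property, apply it with $f=\pi(\gamma_j)v$ and
$U=\pi(\gamma_ju(Q_1)\gamma_j^{-1})$. We obtain
$\gamma_{j+1}=\gamma_ju(Q_1h_{j+1})\gamma_j^{-1}$ with the same property and
$h_{j+1}$ small. We do this $J$ times.

If $(a_j,c_j)^T$ is the first column of $\gamma_j$, then
\begin{equation}\label{conj}
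\gamma_ju(b)\gamma_j^{-1}=
\begin{pmatrix}1-a_jbc_j&a_j^2b\\-bc_j^2&1+a_jbc_j\end{pmatrix}.
\end{equation}
By induction, $c_j$ is $Q_1^{2^{j+1}-1}$ times a small integer. Also
$a_j\equiv1\pmod Q$ and $q$ is odd. So for $j\ge1$, the number $a_j^2-1$ is
the product of $Q_1^{2^j}$, a small integer, and an integer coprime to $q$.

\emph{Step 3: stopping at a diagonal operator.} Put
$r_j=q/(q,Q_1^{2^j+1})$. Then $r_1\ge q^{1/2-3\lambda}$, $r_J=1$, and
$r_j^2\le qr_{j+1}$. So there is a largest $j\in[1,J-1]$ with
$r_j\ge q^{2\lambda}r_{j+1}$. For this $j$ we have
$r_{j+1}\le q^{2J\lambda}$, and hence $r_j\le q^{1/2+J\lambda}$.

Let $b=r_{j+1}Q_1^2/Q$, so that $b\le Qq^{\kappa/4}$. We have $d\mid bc_j$ and
$q\mid bc_j^2$. By \eqref{conj} and the definition of $\mathcal V$,
\[
U:=\pi(\gamma_ju(b)\gamma_j^{-1})=\psi(1+2a_jbc_j)\,\pi(u(a_j^2b)).
\]
This operator is diagonal on the $\be_k$. Write $b(a_j^2-1)/q=m/r$ in lowest
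terms. Then $r\le r_j$ and $r\gtrsim r_jQ/(r_{j+1}Q_1)\ge q^\lambda$. Apply
\eqref{avg} with $f=\pi(\gamma_j)v$ and $H=\lfloor q^{\kappa/4}\rfloor$. Since
$hkb/q\lea q^{-\kappa/2}$, we get from \eqref{kirillov}, for some real $z$,
\[
1\lesssim\frac1K\sum_{|k|\le q^\varepsilon K}
\big|\E_{h\le H}\,e(h(z-km/r))\big|^2
\lesssim\Big(1+\frac rK\Big)\Big(\frac1H+\frac1r\Big)
\lesssim q^{J\lambda-\kappa/4}+q^{-\lambda}.
\]
This is impossible if $\delta$ is small enough.
\end{proof}

\subsection{Unbalanced Terms via the $L^4$ Inequality}
\begin{proposition}\label{C}
Let $0<\kappa\le1/6$ and $H=q^\kappa$. Suppose that
\[
Q\le q^{1/6},\qquad y_4/y_1\ge QH,\qquad T^2\ge QH,\qquad
1\le\beta\le d/(Q^2H).
\]
Then $C_\psi(\y)\ll q^{-\delta}$ for some $\delta=\delta(\kappa)>0$.
\end{proposition}
\begin{proof}
Put $A=M_2N_3\le q$, $A'=M_1N_4\le d/H$, $V=(A/d)^{1/2}\le Q^{1/2}$, and
$\Lambda=H^{1/400}$. By \eqref{trivial} we may assume $V\ge1$. Let
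$\mathcal L_x$ be the lattice $m\equiv xn\pmod d$. Using
$Z(y_i)Z(y_j)=\overline{\vartheta(1/y_i)}\vartheta(y_j)$, we find
\begin{equation}\label{farey}
v_{ij}(x)=\frac{\psi(x)}{2\sqrt{M_iN_j}}\sum_{(m,n)\in\mathcal L_x}
\overline\psi(m)\psi(n)\,w\Big(\frac m{M_i}\Big)w\Big(\frac n{N_j}\Big).
\end{equation}
In particular $|v_{ij}|$ has period $d$. In this proof $x$ runs over the units
modulo $d$, and $v=v_{23}$. Thus $\sum_x|v(x)|^2\lea1$.

\emph{Step 1: sparseness.} Let $S_j$ be the set of $x\equiv n'/m'$, where
$m',n'$ are coprime to each other and to $q$, with
$|m'|\le q^\varepsilon M_1/j$ and $|n'|\le q^\varepsilon N_4/j$. Then
$|S_j|\lea A'/j^2$. Since $A'\le d/H$, the class $x$ determines $\pm(m',n')$.
So \eqref{farey} gives
$v_{14}(x^{-1})\ll A'^{-1/2}\sum_j1_{S_j}(x)$. By \eqref{pairing} it suffices
to show, for each $j$, that
\begin{equation}\label{goal}
\sum_{x\in S_j}|v(x)|\lea\Lambda^{-1}\sqrt{A'}/j.
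\end{equation}
By \eqref{farey} and Lemma \ref{count}(1), the left side is
$\lea\frac{\sqrt{A'}}j\big(\frac1T+\frac{\sqrt{AA'}}{jd}\big)$. We may
therefore assume $j\le\Lambda\sqrt{AA'}/d$.

\emph{Step 2: lattices with a short vector.} Give $\mathbb R^2$ the norm
$\max(|m|/\sqrt{d\beta},\,|n|/\sqrt{d/\beta})$. Call $x$ \emph{exceptional} if
$\mathcal L_x$ has a nonzero vector $(m,n)$ of norm at most $1/\Lambda$. Such
a vector has $mn\ne0$, and $mm'\equiv nn'\pmod d$ if $x\in S_j$. By Lemma
\ref{count}(1), the number of exceptional $x\in S_j$ is
\[
\lea\frac{\sqrt{dA'}}{\Lambda jT}+\frac{A'}{\Lambda^2j^2}
\le\frac{A'}{j^2}\Big(\frac VT+\frac1{\Lambda^2}\Big)
\ll\frac{A'}{\Lambda^2j^2}.
\]
By Cauchy's inequality, their contribution to \eqref{goal} is acceptable.

\emph{Step 3: the other lattices.} If $x$ is not exceptional, then
$\mathcal L_x$ has a basis $(m_1,n_1),(m_2,n_2)$ of norm $O(\Lambda)$, with
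$m_1n_2-m_2n_1=d$. We have $(n_1,n_2)=1$, because $(x,1)\in\mathcal L_x$. By
the sieve of Eratosthenes, adding $\lea1$ times the second vector to the first
makes $n_1$ coprime to $q$. Both norms are then at most $\Lambda^2$. Let
$s=(n_1,n_2)$ and
\[
\xi_x(t,t')=-a_\psi^{-1}x\,(t\cdot s)(t'\cdot s)\in\Xi .
\]
If the points $(m,n)$ and $(\tilde m,\tilde n)$ have coordinates $t$ and $t'$
in our basis, then $m\tilde n-\tilde mn=d[t,t']$. By \eqref{post}, this gives
$\overline\psi(m\tilde n)\psi(\tilde mn)=K_{\xi_x}(t,t')$.

In these coordinates the weight in \eqref{farey} is $(w\otimes w)(tg_x/V)$,
where $g_x\in\mathsf G$ has entries at most $\Lambda^2$. Up to a negligible
error, Fourier inversion writes it as
\[
1_{|t|\le\Lambda^3V}\int_{|z|\le\Lambda^3}c_x(z)\,e(z\cdot t/V)\,dz,
\qquad c_x(z)\ll1.
\]
We apply Cauchy's inequality in $z$, and then Lemma \ref{L4} for each $z$.
This produces a function $\Psi\ge0$ on $\Xi$, independent of $x$, with
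\[
|v(x)|^2\ll\Psi(\xi_x)/d,\qquad\E\Psi^2\lea\Lambda^{48}.
\]
Let $\Phi=\Psi\,1_{\Psi>H^{1/4}}$. Then $\E\Phi\lea\Lambda^{48}H^{-1/4}$.

The triple $(m_1,n_1,n_2)$ determines $x\equiv m_1/n_1$, and it satisfies
$m_1n_2\equiv d\pmod{n_1}$. For fixed $n_1$, the form $\xi_x$ is an injective
function of $(m_1,n_2)$ modulo $Q$. We apply Lemma \ref{weil} for each $n_1$,
with side lengths $\Lambda^2\sqrt{d\beta}$ and $\Lambda^2\sqrt{d/\beta}$. Our
hypotheses give $\sqrt{d/\beta}\ge QH^{1/2}$ and
$\sqrt{d\beta}\ge Q^2H^{1/2}$. Hence
$\sum_x\Phi(\xi_x)\lea d\Lambda^{52}H^{-1/4}$, and so
\[
\sum_{\substack{x\in S_j\\ \text{not exceptional}}}|v(x)|^2
\lea\frac{|S_j|H^{1/4}}d+\frac{\Lambda^{52}}{H^{1/4}}\lea\Lambda^{-2}.
\]
One more application of Cauchy's inequality proves \eqref{goal}.
\end{proof}

\subsection{Combining the Estimates}
Assume the hypotheses of Theorem \ref{main1}, so that $Q\le q^{1/6-\kappa}$.
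If $Q_p=p^j$ and $q_p=p^n$, then $n\ge6j+1$. This implies
$\frac32j-\frac{25}{64}(n-3)\le-\frac1{16}(n-6j)$, and therefore
\[
Q^{3/2}\CE\le(Q^6/q)^{1/16}\le q^{-3\kappa/8}.
\]
We claim that $C_\psi(\y)-C_{\psi'}(\y)\ll q^{-\delta}$ for all $\y$, whenever
$\psi'$ is primitive with the parity of $\psi$. Assume \eqref{sorted}, and let
$H=q^{\kappa/8}$.

If $T^2\le(QH)^3$, Proposition \ref{A} gives the bound
$\lea q^{-3\kappa/16}$. So suppose $\alpha\beta=T^2>(QH)^3$. We show that
$C_\psi(\y)$ and $C_{\psi'}(\y)$ are then both $O(q^{-\delta})$. If
$y_4/y_1\ge(QH)^2$, this follows from \eqref{trivial}. If
$\min(\alpha,\beta)\ge QH$, it follows from Proposition \ref{B}. In the
remaining case, \eqref{sorted} gives
\[
QH\le\frac{T^2}{\min(\alpha,\beta)^2}
=\frac{\max(\alpha,\beta)}{\min(\alpha,\beta)}\le\frac{y_4}{y_1}\le(QH)^2.
\]
So $\max(\alpha,\beta)\le(QH)^3$, which forces $\min(\alpha,\beta)\ge1$. Since
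$(QH)^3\le d/(Q^2H)$, Proposition \ref{C} applies, and the claim is proved.

Insert the claim into \eqref{mellin} and average over $\psi'$. After
decreasing $\delta$ we obtain $\CM(\psi,0)=\CM^*(0)+O(q^{-\delta})$. Half of
the characters in a coset are even and half are odd, and so the same holds for
the set of all primitive characters. Averaging over the two parities and
applying \eqref{wu} proves Theorem \ref{main1}.

\section{Proofs of the Remaining Theorems}
These use only Proposition \ref{A}, which was proved under the assumption
$Q^3\mid q$. Without the normalization \eqref{sorted}, it reads
\begin{equation}\label{Aall}
C_\psi(\y)-C_{\psi'}(\y)\lea\max(T,1/T)\,(q^2/d^3)^{25/64}.
\end{equation}

\subsection{Proof of Theorem \ref{main2}}
The function $h_1(t)=h(t)\gamma_\infty(it)^{-2}\gamma_\infty(-it)^{-2}$ is
holomorphic in $|\Im t|\le1/2$. By Stirling's formula it decays exponentially
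there. Moving the contour to $\Im t=\pm1/2$ gives
$\int h_1(t)T^{2it}\,dt\ll\min(T,1/T)$. We integrate \eqref{mellin} against
$h_1$, apply \eqref{Aall}, and average over $\psi'$. This proves the theorem.

\subsection{Proof of Theorem \ref{main3}}
Let $z(t)=\int_{1/q}^qZ(y)y^{it}\,dy/y$, which is real for real $t$. Let
$g(t)=\sin(ct)/(ct)$ with $c=\frac\kappa8\log q$. The Fourier transform of
$zg$ is supported in an interval of length $O(\log q)$. Convolving with a
reproducing kernel and using H\"older's inequality, we get
\[
z(0)^4\ll\log q\int_{\mathbb R}z(t)^4g(t)^4\,dt .
\]
The integral $\log q\int g(t)^4T^{2it}\,dt$ is $O_\kappa(1)$, and it vanishes
unless $\max(T,1/T)\le q^{\kappa/4}$. Also
$(q^2/d^3)^{25/64}\le q^{-\kappa}$. By \eqref{Aall}, the mean of the right
side over our family therefore differs by $O_\kappa(q^{-\kappa/2})$ from its
mean over all primitive characters of the same parity.

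Next, $|z(t)|\le2|\int_1^q\vartheta(y)y^{it}\,dy/y|$. The square of the last
integral is $\sum_nc_n\chi(n)$, where $c_n\ll\sigma_0(n)n^{-1/2}e^{-n/q}$ and
$\sigma_0$ is the divisor function. As $q$ is squarefull, there are
$\varphi(q)^2/2q$ primitive characters of each parity. We extend the sum to
all characters and use orthogonality. The mean of $z(t)^4$ over the primitive
characters of our parity is then
\[
\ll\frac q{\varphi(q)}\sum_{(n,q)=1}\frac{\sigma_0(n)^2}ne^{-n/q}
\ll(\log q)^4,
\]
uniformly in $t$. Finally, $|z(0)|=\gamma_\infty(0)|L(1/2,\chi)|$ up to a
negligible error. Hence $\CM(\psi,0)\ll_\kappa(\log q)^4$, and adding the two
parities completes the proof.

\begin{thebibliography}{BFKMM}
\bibitem[BFKMM]{BFKMM} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel and
D. Mili\'cevi\'c, \emph{On moments of twisted $L$-functions}, Amer. J. Math.
139 (2017).
\bibitem[BM]{BM} R. Bruggeman and Y. Motohashi, \emph{A new approach to the
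spectral theory of the fourth moment of the Riemann zeta-function}, J. Reine
Angew. Math. 579 (2005).
\bibitem[Ca]{Ca} W. Casselman, \emph{On some results of Atkin and Lehner},
Math. Ann. 201 (1973).
\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. Farmer, J. Keating, M. Rubinstein and
N. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc.
91 (2005).
\bibitem[GY]{GY} B. Garcia and M. P. Young, \emph{Asymptotic second moment of
Dirichlet $L$-functions along a thin coset}, arXiv preprint (2023).
\bibitem[GM]{GM} L. Grimmelt and J. Merikoski, \emph{Twisted correlations of
the divisor function via discrete averages of $SL_2(\mathbb R)$ Poincar\'e
series}, arXiv:2404.08502.
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The fourth power mean of Dirichlet's
$L$-functions}, Analysis 1 (1981).
\bibitem[IM]{IM} A. Ivi\'c and Y. Motohashi, \emph{On the fourth power moment
of the Riemann zeta-function}, J. Number Theory 51 (1995).
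\bibitem[Iw]{Iw} H. Iwaniec, \emph{Fourier coefficients of cusp forms and the
Riemann zeta-function}, S\'em. Th\'eor. Nombres Bordeaux (1979--80).
\bibitem[IwM]{IwM} H. Iwaniec and C. J. Mozzochi, \emph{On the divisor and
circle problems}, J. Number Theory 29 (1988).
\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the
Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc.
16 (2003).
\bibitem[Pa]{Pa} A. Pascadi, \emph{Non-abelian amplification and bilinear
forms with Kloosterman sums}, arXiv:2511.08445.
\bibitem[PY]{PY} I. Petrow and M. P. Young, \emph{The fourth moment of
Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172
(2023).
\bibitem[Sh]{Sh} H. Shimizu, \emph{On discontinuous groups operating on the
product of the upper half planes}, Ann. of Math. 77 (1963).
\bibitem[Sk]{Sk} I. D. Shkredov, \emph{Modular hyperbolas and bilinear forms
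of Kloosterman sums}, arXiv:1905.00291.
\bibitem[So]{So} K. Soundararajan, \emph{The fourth moment of Dirichlet
$L$-functions}, Clay Math. Proc. 7 (2007).
\bibitem[Wu]{Wu} X. Wu, \emph{The fourth moment of Dirichlet $L$-functions at
the central value}, Math. Ann. 387 (2023); arXiv:2008.13407.
\bibitem[Y1]{Y1} M. P. Young, \emph{The fourth moment of Dirichlet
$L$-functions}, Ann. of Math. 173 (2011).
\bibitem[Y2]{Y2} M. P. Young, \emph{Remarks on the distribution of Dirichlet
$L$-functions along cosets}, arXiv:2605.07869.
\bibitem[Za]{Za} N. I. Zavorotnyi, \emph{On the fourth moment of the Riemann
zeta function}, in Automorphic functions and number theory, Vladivostok
(1989).
\end{thebibliography}
\end{document}
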